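\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Boltzmann--Nordheim equation with large amplitude data]{Global Well-posedness and Sharp Amplification for the Boltzmann--Nordheim Equation with Large Amplitude Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the spatially inhomogeneous Boltzmann--Nordheim equation for a hard sphere Bose gas on the torus, around any Bose--Einstein equilibrium above the critical temperature. We show that data of arbitrary amplitude $M$ in a velocity-weighted $L^\infty$-norm give a unique global mild solution, provided only that their relative entropy is at most $e^{-AM^2}$. The solution is bounded by $e^{AM^2}$, its weighted $L^\infty_xL^4_v$-norm is $O(M)$, and it converges exponentially to the equilibrium when the conserved quantities agree. For these estimates both exponentials are optimal. Stimulated scattering can raise the amplitude to $e^{cM^2}$ however small the entropy is, and it can raise the $L^\infty_xL^4_v$-norm to $e^{cM^2}$ when the entropy is at most $e^{-cM^2}$.
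\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann--Nordheim equation for a gas of hard sphere bosons reads
\begin{equation}\label{BN}
\partial_tf+v\cdot\nabla_xf=Q(f),\qquad f|_{t=0}=f_0,
\end{equation}
where $f(t,x,v)\ge0$ is the occupation number at time $t\geq0$, position $x\in\T^3=\R^3/\mathbb Z^3$ and velocity $v\in\R^3$. The collision operator is
\begin{equation*}
Q(f)=\int_{\R^3\times\mathbb S^2}\big[f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big]\,d\sigma,
\end{equation*}
with $d\sigma=|(v-v_*)\cdot\omega|\,d\omega dv_*$. Here $f_*,f',f_*'$ are the values of $f$ at $v_*$ and at
\[
v'=v-[(v-v_*)\cdot\omega]\omega,\qquad v_*'=v_*+[(v-v_*)\cdot\omega]\omega .
\]
The equilibria above the critical temperature are the Bose--Einstein distributions with negative chemical potential. We normalize them as
\[
E(v)=\frac1{e^{\alpha+|v|^2}-1},\qquad\alpha>0 .
\]
This normalization only changes the side of the torus, whose value plays no role below.

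Solutions conserve mass, momentum and energy,
\begin{equation}\label{cons}
\iint(1,v,|v|^2)f(t)\,dvdx=\iint(1,v,|v|^2)f_0\,dvdx .
\end{equation}
With $\Phi(r)=r\ln r-(1+r)\ln(1+r)$, the relative entropy
\[
H(f):=\iint\big[\Phi(f)-\Phi(E)-\Phi'(E)(f-E)\big]dvdx=\iint\int_E^f\frac{f-r}{r(1+r)}\,dr\,dvdx
\]
is nonnegative and satisfies
\begin{equation}\label{Hth}
H(f(t))\le H(f_0).
\end{equation}

The equation goes back to Nordheim \cite{No} and Uehling--Uhlenbeck \cite{UU}. Most of its theory concerns spatially homogeneous solutions. We refer to Lu \cite{Lu} and Cai--Lu \cite{CL} for isotropic solutions, and to Briant--Einav \cite{BE} and Li--Lu \cite{LL} for anisotropic ones. Escobedo and Vel\'azquez \cite{EV} proved that bounded isotropic solutions can blow up in finite time. Hence global bounded solutions of \eqref{BN} cannot be expected for all data.

Much less is known in the inhomogeneous case. Arkeryd and Nouri \cite{AN} solved the problem with large data, for truncated pseudo-Maxwellian kernels, up to a possible blow-up time. Ouyang and Wu \cite{OW} obtained global solutions of \eqref{BN} and their exponential decay for perturbations of $E$ that are small in a Gaussian-weighted $H^8_{x,v}$-norm. Bae, Jang and Yun \cite{BJY} treated small perturbations for the relativistic equation. To our knowledge, all the available global results for \eqref{BN} near $E$ require the perturbation to be small at least in $L^\infty$.

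For the classical Boltzmann equation, Guo \cite{Guo1} used the entropy to control small $L^\infty$ solutions. Duan, Huang, Wang and Yang \cite{DHWY} then allowed an arbitrary amplitude $M$. They assumed that the entropy and the $L^1_xL^\infty_v$-norm are small, and proved a bound of order $M^2$. Wang \cite{W} obtained the relativistic counterpart. Duan and Wang \cite{DW} and Duan, Ko and Lee \cite{DKL} treated bounded domains without the $L^1_xL^\infty_v$ condition. For further developments see \cite{Cao,KLP,KLS,HJKLP}, and see \cite{Li} for fermions, where the exclusion principle gives an a priori bound on $f$.

The purpose of this paper is to solve the large amplitude problem for bosons, and to determine the true size of the solution. The new difficulty is stimulated scattering. The factor $1+f$ in the gain term makes the effective collision frequency negative where the gas is far from equilibrium, so $f$ can grow exponentially along a characteristic. We show that this growth does occur, and that it saturates at $e^{CM^2}$ when the entropy is small.

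To state the results, fix
\[
1<\beta<2,\qquad \theta_0:=2^{\beta/2}-1<\theta<1,\qquad w(v):=e^{|v|^\beta}.
\]
For $1\le p\le\infty$ and $\kappa\ge0$ put
\[
|g|_{p,\kappa}:=\|w^\kappa g\|_{L^p(\R^3_v)},\qquad \|g\|_{p,\kappa}:=\sup_{x\in\T^3}|g(x,\cdot)|_{p,\kappa},\qquad\|g\|:=\|g\|_{\infty,1}.
\]
All functions are Borel, and the norms with $p=\infty$ are true suprema. A \emph{mild solution} is a function $f\ge0$, with $\|f(t)\|$ locally bounded in $t$, such that for all $(t,x,v)$
\[
f(t,x,v)=f_0(x-tv,v)+\int_0^tQ(f)(s,x-(t-s)v,v)\,ds .
\]

\begin{theorem}[Global Existence]\label{thm1}
There is $A\ge1$, depending only on $\alpha,\beta,\theta$, with the following property. Let $M\ge1$, and let $f_0\ge0$ satisfy
\begin{equation}\label{hyp}
\|f_0-E\|\le M,\qquad H(f_0)\le e^{-AM^2}.
\end{equation}
Then \eqref{BN} has a unique global mild solution. It satisfies \eqref{cons}, \eqref{Hth} and, for all $t\ge0$,
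\begin{align}
\|f(t)-E\|&\le e^{AM^2},\label{sup}\\
\|f(t)-E\|_{4,\theta}&\le AM.\label{L4}
\end{align}
\end{theorem}

\begin{remark}
No regularity, no lower bound and no smallness in $L^1_xL^\infty_v$ are assumed. For example, let $f_0\ge0$ be any function with $\|f_0-E\|\le M$ that equals $E$ outside a set $\Sigma\subset\T^3\times\R^3$. The integrand of $H(f_0)$ is at most $f_0\ln(f_0/E)-f_0+E\le CM^2$. Thus \eqref{hyp} holds whenever $CM^2|\Sigma|\le e^{-AM^2}$, whatever the shape of $\Sigma$. In particular $f_0$ may contain vacuum.
\end{remark}

\begin{theorem}[Decay Estimate]\label{thm2}
The constant $A$ can be chosen so that the following also holds, with $\lambda>0$ depending only on $\alpha,\beta,\theta$. If $f_0$ satisfies \eqref{hyp} and
\begin{equation}\label{match}
\iint(1,v,|v|^2)(f_0-E)\,dvdx=0,
\end{equation}
then $\|f(t)-E\|\le e^{AM^2-\lambda t}$ for all $t\ge0$.
\end{theorem}

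\begin{theorem}[Optimality]\label{thm3}
There are $c>0$ and $M_0\ge1$, depending only on $\alpha,\beta,\theta$, such that the following holds for every $M\ge M_0$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is $f_0\ge0$ with $\|f_0-E\|\le M$ and $H(f_0)\le\epsilon$ whose solution is global and satisfies
\[
f(1,x,v)\ge e^{cM^2}\quad\text{on a set of positive measure}.
\]
\item[(ii)] There is $f_0\ge0$ with $\|f_0-E\|\le M$ and $H(f_0)\le e^{-cM^2}$ whose maximal solution, defined on $[0,T_{\max})$, satisfies
\[
\sup_{0\le t\le1,\ t<T_{\max}}\|f(t)-E\|_{4,\theta}\ge e^{cM^2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) shows that no smallness of the entropy can improve \eqref{sup}, apart from the value of $A$. Part (ii) shows that the entropy threshold for \eqref{L4} has logarithm of exact order $-M^2$. Across this threshold the worst case $L^\infty_xL^4_v$-norm jumps from $O(M)$ to exponential size. We do not know whether the solutions in (ii) blow up. The optimality thus concerns the estimates, and we make no claim about the threshold for global existence alone.
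\end{remark}

We now describe the proofs. Write $Q(f)=S(f)-R(f)f$ with $S(f)\ge0$, see \eqref{SR}. In the classical equation the coefficient $R$ is nonnegative. Here it contains the term $-\int f'f_*'\,d\sigma$. In Section 2 we bound $R$ and the cubic terms by one velocity average $y$ of $f-E$, in such a way that the weighted supremum enters only linearly. This gives a Gr\"onwall inequality in which the amplification factor is
\[
\exp\Big(C\int\sup_x y^2\,dt\Big).
\]
Bounding the gain term by the supremum times a velocity average, and making that average small through the entropy, is the method of \cite{DHWY,W}. The linear form of the bound is due, in the classical case, to \cite{DW}.

Under \eqref{hyp} alone, $\sup_xy$ need not be small for times of order one, because free transport can focus a perturbation of tiny entropy onto a line. We therefore subtract the damped free flow, whose contribution to $\int\sup_x y^2dt$ is $O(M^2)$. The remainder may be exponentially large. However, its velocity average at every point is bounded by a power of the amplitude times a power of the entropy. This closes the estimates with the threshold $e^{-AM^2}$. The stretched exponential weight is important here: it allows the average $y$ to carry a strictly smaller power of $w$ than the supremum, so that interpolation with the entropy loses only powers.

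For Theorem \ref{thm3} we send two thin beams of amplitude $M$ through a tube of radius $r$ around $x=0$. Their velocities are chosen so that stimulated gain at $v=0$ dominates all the losses. Then $R\le-cM^2$ in the tube, while the entropy is $O(M^2r^2)$. Focusing families of tubes were used by Chen and Holmer \cite{CH} to produce norm deflation through the loss term of the classical equation; see also \cite{CGSZ}.

\medskip
\noindent{\bf Organization of the paper.} Section 2 contains the estimates on the collision operator, and Section 3 the local theory. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 4, 5 and 6, respectively. Three elementary lemmas are collected in the appendix.

\medskip
\noindent{\bf Notations.} We write $D=\partial_t+v\cdot\nabla_x$ and $\vv=(1+|v|^2)^{1/2}$, and $\|\cdot\|_{L^1}$ is the norm of $L^1(\T^3\times\R^3)$. The constants $C,c,C_j,c_j$ and those implied by $\lesssim$ and $\approx$ depend only on $\alpha,\beta,\theta$ and on the displayed exponents, never on $M$. Suprema in $x$ of Borel functions are Lebesgue measurable in $t$, and we use this without comment.

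We fix $\theta_1\in(\theta_0,\theta)$. By Lemma \ref{lemA2} we can also fix $\gamma\in(0,\frac1{24}]$ so small that $\theta_1+\gamma/4<(1-\gamma)\theta$ and, for $\gamma'\in\{\gamma,2\gamma\}$,
\begin{equation}\label{interp}
|g|_{3,\theta_1}\lesssim|g|_{1,0}^{\gamma'}|g|_{4,\theta}^{1-\gamma'},\qquad
|g|_{3,\theta_1}\lesssim|g|_{4,\theta}\lesssim|g|_{1,0}^{\gamma'}|g|_{\infty,1}^{1-\gamma'}\lesssim|g|_{\infty,1}.
\end{equation}

\section{Preliminaries}

Put $a=v'-v$ and $b=v_*'-v$. Then $a\cdot b=0$, $v_*=v+a+b$, and Carleman's representation reads
\begin{equation}\label{carl}
d\sigma=2\delta(a\cdot b)\,da\,db .
\end{equation}
This measure is symmetric in $a$ and $b$. We use two of its disintegrations.
\begin{itemize}
\item For fixed $v'$, the vector $b$ runs over the plane $a^\perp$, so $v_*'$ and $v_*$ run over planes, and $d\sigma=2|a|^{-1}db\,dv'$.
\item For fixed $v_*=v+z$, the vector $a$ runs over the sphere with diameter $[0,z]$, and $d\sigma=2|z|^{-1}dS(a)\,dv_*$. On this sphere $\int|a|^{-1}dS=2\pi|z|$.
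\end{itemize}
Define
\begin{gather*}
G(g_1,g_2)=\int g_1(v')g_2(v_*')\,d\sigma,\qquad \Lambda(g_1,g_2)=\int g_1(v_*)g_2(v')\,d\sigma,\\
T(g_1,g_2,g_3)=\int g_1(v')g_2(v_*')g_3(v_*)\,d\sigma,\qquad \nu(g)=2\pi\int|v-v_*|g(v_*)\,dv_* .
\end{gather*}
The quartic terms of $Q$ cancel, and $Q(f)=S(f)-R(f)f$ with
\begin{equation}\label{SR}
S(f)=G(f,f)+T(f,f,f),\qquad R(f)=\nu(f)+2\Lambda(f,f)-G(f,f).
\end{equation}
Since $E'E_*'(1+E)(1+E_*)=EE_*(1+E')(1+E_*')$, we have $Q(E)=0$ and
\[
\nu_E:=R(E)=\frac{S(E)}E=\int\frac{E_*(1+E')(1+E_*')}{1+E}\,d\sigma\approx\vv .
\]
We fix $\lambda_0>0$ such that $\nu_E(v)\ge8\lambda_0\vv$.

\begin{lemma}\label{lem21}
For $\kappa>0$ it holds, uniformly in $v$, that
\begin{gather*}
|G(g_1,g_2)|\lesssim|g_1|_{2,\kappa}|g_2|_{2,\kappa},\qquad|\Lambda(g_1,g_2)|\lesssim|g_1|_{2,\kappa}|g_2|_{2,0},\\
|T(g_1,g_2,g_3)|\lesssim|g_1|_{3,\kappa}|g_2|_{3,\kappa}|g_3|_{3,\kappa}.
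\end{gather*}
\end{lemma}

\begin{proof}
We may assume $g_i\ge0$. Let $\mu=w^{-2\kappa}$. The integrals of $\mu$ over planes are uniformly bounded, and so are the integrals $\int_{a^\perp}\mu(v+b)|b|^{-1}db$. By the Cauchy--Schwarz inequality,
\[
G(g_1,g_2)^2\le\int(w^\kappa g_1)^2(v')\,\mu(v_*')\frac{|a|}{|b|}\,d\sigma\int(w^\kappa g_2)^2(v_*')\,\mu(v')\frac{|b|}{|a|}\,d\sigma .
\]
The first disintegration bounds the first factor by $C|g_1|_{2,\kappa}^2$, and the second factor is symmetric to it. Similarly,
\[
\Lambda(g_1,g_2)^2\le\int(w^\kappa g_1)^2(v_*)\frac{d\sigma}{|a|}\int g_2(v')^2\mu(v_*)|a|\,d\sigma\lesssim|g_1|_{2,\kappa}^2|g_2|_{2,0}^2,
\]
where the second disintegration is used in the first factor, and the first one in the second factor. Finally, H\"older's inequality gives
\[
T(g_1,g_2,g_3)^3\le G(g_1^{3/2},g_2^{3/2})\,\Lambda(g_3^{3/2},g_1^{3/2})\,\Lambda(g_3^{3/2},g_2^{3/2}).
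\]
Since $|g^{3/2}|_{2,3\kappa/2}=|g|_{3,\kappa}^{3/2}$, the bound on $T$ follows from the other two.
\end{proof}

The next lemma is the analogue, for our weight and with the cubic term, of the gain estimates in \cite{DHWY,W,DW}.

\begin{lemma}\label{lem22}
Let $\kappa>0$, and write $[g]=|g|_{3,\kappa\theta_1}$. Then
\begin{align*}
w^\kappa|G(g_1,g_2)|&\lesssim\vv^{1-\beta}\big(|g_1|_{\infty,\kappa}[g_2]+[g_1]|g_2|_{\infty,\kappa}\big),\\
w^\kappa|T(g_1,g_2,g_3)|&\lesssim\big(|g_1|_{\infty,\kappa}[g_2]+[g_1]|g_2|_{\infty,\kappa}\big)[g_3].
\end{align*}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the region $|v'|\le|v_*'|$. There, the identity $|v|^2+|v_*|^2=|v'|^2+|v_*'|^2$ and Lemma \ref{lemA1} give
\[
w(v)\le\varpi\,w(v')^{\theta_0}w(v_*'),\qquad\varpi:=\exp\big\{|v|^\beta-(|v|^2+|v_*|^2)^{\beta/2}\big\}\le1 .
\]
The integral of $\varpi^\kappa$ over any plane in $v_*$ is at most its integral over a plane through the origin, which equals
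\[
\frac{2\pi}\beta\int_0^\infty(\tau+|v|^\beta)^{\frac2\beta-1}e^{-\kappa\tau}d\tau\lesssim\vv^{2-\beta}.
\]
By the first disintegration and H\"older's inequality, this region contributes to $w^\kappa|G|$ at most
\[
C|g_2|_{\infty,\kappa}\vv^{2-\beta}\int\frac{w(v')^{\kappa\theta_0}|g_1(v')|}{|v-v'|}\,dv'\lesssim\vv^{1-\beta}[g_1]|g_2|_{\infty,\kappa},
\]
because $\theta_0<\theta_1$. Its contribution to $w^\kappa|T|$ is at most $|g_2|_{\infty,\kappa}\Lambda(|g_3|,w^{\kappa\theta_0}|g_1|)$. By Lemma \ref{lem21} this is at most $C|g_2|_{\infty,\kappa}[g_1][g_3]$.
\end{proof}

For $f=E+\vp$ we have
\begin{equation}\label{Ndef}
Q(f)=N(\vp)-R(f)\vp,\qquad N(\vp):=S(f)-S(E)-E\,(R(f)-\nu_E).
\end{equation}

\begin{lemma}\label{lem23}
Let $f=E+\vp\ge0$ be a function of $v$. Put $k=|\vp|_{\infty,1}$, $y=|\vp|_{3,\theta_1}$ and $m=|\vp|_{1,0}$. Then
\begin{gather}
|R(f)-\nu_E|\lesssim\vv y+y^2,\qquad|N(\vp)|\lesssim y+y^3,\label{Ra}\\
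R(f)\ge4\lambda_0-Cy^2,\label{Rb}\\
w|N(\vp)|\le(\lambda_0+Cy^2)k+C(y+y^2),\label{Nw}\\
|Q(f)+\nu_E\vp|\lesssim w^{-1/4}(1+k)^2k^{1-\gamma}m^\gamma.\label{Ntil}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{Ra} follow from multilinearity and Lemma \ref{lem21}. They give $R(f)\ge4\lambda_0$ if $y\le y_0$, for a small constant $y_0$. If $y>y_0$, we use $f\ge0$ to get $R(f)\ge-G(f,f)\ge-C(1+y)^2$. This proves \eqref{Rb}.

Next,
\[
S(f)-S(E)=\int(E'\vp_*'+\vp'E_*'+\vp'\vp_*')(1+E_*)\,d\sigma+T(f,f,\vp).
\]
Lemma \ref{lem22} with $\kappa=1$ gives
\[
wG(|\vp|,|\vp|)\lesssim ky,\qquad w|T(f,f,\vp)|\lesssim(1+k)(1+y)y,\qquad wG(E,|\vp|)\lesssim y+\vv^{1-\beta}k .
\]
We use the last bound for $|v|\ge\rho$. For $|v|\le\rho$, Lemma \ref{lem21} gives $wG(E,|\vp|)\le C_\rho y$. Moreover $wE|R(f)-\nu_E|\lesssim y+y^2$. Altogether,
\[
w|N(\vp)|\le C\rho^{1-\beta}k+C(y+y^2)k+C_\rho(y+y^2).
\]
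As $\beta>1$, a large fixed $\rho$ and Young's inequality yield \eqref{Nw}.

Finally, $Q(f)+\nu_E\vp=N(\vp)-(R(f)-\nu_E)\vp$ and $y\lesssim k$. By \eqref{Ra} and \eqref{Nw}, the modulus of this function is bounded both by $C(1+k)^2y$ and by $C\vv w^{-1}(1+k)^2k$. Taking the geometric mean and using $y\lesssim m^{2\gamma}k^{1-2\gamma}$, we obtain \eqref{Ntil}.
\end{proof}

\begin{lemma}\label{lem24}
If $f=E+\vp\ge0$, then $\|\vp\|_{L^1}\lesssim(1+\|\vp\|_{4,\theta})H(f)^{1/2}$.
\end{lemma}

\begin{proof}
Let $F=E+|\vp|$. The integrand of $H(f)$ is at least $\vp^2/(2F(1+F))$. Hence $\|\vp\|_{L^1}^2\le2H(f)\iint F(1+F)\,dvdx$, and the last integral is at most $C(1+\|\vp\|_{4,\theta})^2$.
\end{proof}

\section{Local Existence Result}

We use the iteration of \cite{DHWY,W}, which is bounded with the weight $w$ and contracts with the weight $w^{1/2}$.

\begin{theorem}[Local Existence]\label{thmloc}
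Let $f_0\ge0$ and $B:=\|f_0\|<\infty$. Then \eqref{BN} has a mild solution on $[0,t_1]$, where $t_1=c(1+B)^{-2}$, and $\|f(t)\|\le2B$ on this interval. Mild solutions are unique and satisfy \eqref{cons} and \eqref{Hth}.
\end{theorem}

\begin{proof}
Let $f^0=0$, and solve along characteristics
\[
Df^{n+1}+R(f^n)f^{n+1}=S(f^n),\qquad f^{n+1}|_{t=0}=f_0 .
\]
Suppose that $f^n\ge0$ and $\|f^n(t)\|\le2B$. Then $S(f^n)\ge0$, so $f^{n+1}\ge0$. Lemmas \ref{lem21} and \ref{lem22} give $R(f^n)\ge-CB^2$ and $\|S(f^n)\|\le C(B^2+B^3)$. Therefore, if $c$ is small,
\[
\|f^{n+1}(t)\|\le e^{CB^2t}\big(B+Ct(B^2+B^3)\big)\le2B\quad\text{for }t\le t_1 .
\]
The difference $d^{n+1}=f^{n+1}-f^n$ vanishes at $t=0$ for $n\ge1$, and solves
\[
Dd^{n+1}+R(f^n)d^{n+1}=S(f^n)-S(f^{n-1})-\big(R(f^n)-R(f^{n-1})\big)f^n .
\]
We apply the same two lemmas with $\kappa=\frac12$, and note that $\vv w^{1/2}f^n\lesssim B$. The right-hand side is then bounded in $\|\cdot\|_{\infty,1/2}$ by $C(1+B)^2\|d^n\|_{\infty,1/2}$. For small $c$ the iteration is a contraction in $\sup_{t\le t_1}\|\cdot\|_{\infty,1/2}$, and its limit is a mild solution with $\|f(t)\|\le2B$. The same estimate for the difference of two solutions, with Gr\"onwall's inequality, proves uniqueness.

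For $\psi$ of polynomial growth all the integrals converge absolutely, and
\begin{equation*}
\begin{split}
\int Q(f)\psi\,dv=-\frac14\iint&\big[f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\big]\\
&\times(\psi'+\psi_*'-\psi-\psi_*)\,d\sigma dv .
\end{split}
\end{equation*}
The choices $\psi=1,v,|v|^2$ give \eqref{cons}.

For the entropy, put $f_\varepsilon=f+\varepsilon w^{-1}$, so that $Df_\varepsilon=Q(f)$. On a compact time interval, with constants depending on the solution,
\[
|\Phi'(f_\varepsilon)|\le C(|\ln\varepsilon|+\vv^2),\qquad|Q(f)-Q(f_\varepsilon)|\le C\varepsilon\vv w^{-1}.
\]
Since $\Phi'(r)=\ln\frac r{1+r}$, the identity above shows that $\int Q(f_\varepsilon)\Phi'(f_\varepsilon)dv\le0$. Hence
\[
\iint\Phi(f_\varepsilon(t))\,dvdx\le\iint\Phi(f_\varepsilon(0))\,dvdx+Ct\varepsilon(1+|\ln\varepsilon|).
\]
Let $\varepsilon\to0$ by dominated convergence. As $\Phi'(E)=-\alpha-|v|^2$, \eqref{Hth} now follows from \eqref{cons}.
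\end{proof}

\section{Global Estimates}

Let $f=E+\vp$ be a mild solution with $\vp|_{t=0}=\vp_0$. From now on,
\[
k(t):=\|\vp(t)\|,\qquad Y(t):=\|\vp(t)\|_{3,\theta_1}.
\]

\subsection{Weighted $L^\infty$-Estimates}

\begin{lemma}\label{lem41}
There is $C_1$ such that, with $\Psi(s,t)=-3\lambda_0(t-s)+C_1\int_s^tY^2d\tau$,
\[
k(t)\le e^{\Psi(0,t)}k(0)+C_1\int_0^te^{\Psi(s,t)}(Y+Y^2)(s)\,ds .
\]
In particular, if the maximal existence time $T_{\max}$ is finite, then $\int_0^{T_{\max}}Y^2dt=\infty$.
\end{lemma}

\begin{proof}
By \eqref{Ndef}, $D(w\vp)+R(f)w\vp=wN(\vp)$. Put $\Xi(t)=\int_0^t(4\lambda_0-CY^2)d\tau$, with the constant of \eqref{Rb}. We integrate along characteristics and use \eqref{Rb} and \eqref{Nw} to get
\[
e^{\Xi(t)}k(t)\le k(0)+\int_0^te^{\Xi(s)}\big[(\lambda_0+CY^2)k+C(Y+Y^2)\big](s)\,ds .
\]
Gr\"onwall's inequality gives the estimate. If $\int_0^{T_{\max}}Y^2dt$ and $T_{\max}$ were both finite, then $k$ would stay bounded, and Theorem \ref{thmloc} would extend the solution.
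\end{proof}

\subsection{$L^\infty_xL^1_v$-Estimates}

We split $\vp$ into the damped free flow and a remainder,
\begin{equation}\label{split}
\vp^F(t,x,v):=e^{-\nu_E(v)t}\vp_0(x-tv,v),\qquad h:=\vp-\vp^F .
\end{equation}
Clearly $\|\vp^F(t)\|\le e^{-8\lambda_0t}k(0)$. The next estimate rests on the change of variables from $v$ to $x-(t-s)v$, as in \cite{Vi,Guo2}.

\begin{lemma}\label{lem42}
It holds that
\[
\|h(t)\|_{1,0}\lesssim\int_0^te^{-8\lambda_0(t-s)}\big(1+(t-s)^{-1/2}\big)(1+k(s))^2k(s)^{1-\gamma}\|\vp(s)\|_{L^1}^\gamma\,ds .
\]
\end{lemma}

\begin{proof}
The remainder solves $Dh+\nu_Eh=Q(f)+\nu_E\vp$ with $h|_{t=0}=0$. Let $m(s,x)=|\vp(s,x,\cdot)|_{1,0}$. By \eqref{Ntil},
\[
|h(t,x,v)|\lesssim\int_0^te^{-8\lambda_0(t-s)}(1+k(s))^2k(s)^{1-\gamma}\,w(v)^{-1/4}m(s,x-(t-s)v)^\gamma\,ds .
\]
Integrate in $v$ and apply Lemma \ref{lemA3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

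Write $H_0=H(f_0)$. For a solution on $[0,T]$, let $\delta=\sup_{t\le T}\|h(t)\|_{4,\theta}$.

\smallskip
\noindent{\it Step 1. A small $\delta$ controls the amplitude.} We have $Y(t)\le C_2(Me^{-8\lambda_0t}+\delta)$. Fix $\delta_0\in(0,1]$ with $2C_1C_2^2\delta_0^2\le\lambda_0$. If $\delta\le\delta_0$, then
\[
\Psi(s,t)\le CM^2-2\lambda_0(t-s),\qquad(Y+Y^2)(s)\lesssim M^2e^{-8\lambda_0s}+\delta .
\]
Since $M\ge1$, Lemma \ref{lem41} gives a constant $C_3\ge1$ such that
\begin{equation}\label{step1}
k(t)\le e^{C_3M^2}\big(e^{-2\lambda_0t}+\delta\big)\le K:=2e^{C_3M^2}\qquad\text{on }[0,T].
\end{equation}

\noindent{\it Step 2. A bound on the amplitude makes $\delta$ small.} Suppose that $k\le2K+3\|E\|$ on $[0,T]$. Lemma \ref{lem24} and \eqref{Hth} give $\|\vp(s)\|_{L^1}\lesssim KH_0^{1/2}$. Then Lemma \ref{lem42} gives $\|h(t)\|_{1,0}\lesssim K^3H_0^{\gamma/2}$. Also $\|h(t)\|\lesssim K$, so \eqref{interp} yields
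\begin{equation}\label{step2}
\delta\le C_4K^2H_0^{\gamma^2/2},
\end{equation}
with $C_4$ independent of $T$. If $A$ is large enough, \eqref{hyp} implies $\delta\le\delta_0$ for every $M\ge1$.

\smallskip
\noindent{\it Step 3. Continuation.} Suppose that the solution exists on $[0,T]$ and that $k\le K$ there. This is true for $T=0$. By Theorem \ref{thmloc}, the solution extends to $[0,T+\tau]$, where $\tau=c(1+K+\|E\|)^{-2}$, and $k\le2K+3\|E\|$ on this interval. Steps 2 and 1 then restore the bound $k\le K$ on $[0,T+\tau]$. Since $\tau$ does not depend on $T$, the solution is global, and \eqref{step1} and \eqref{step2} hold for every $T$.

This proves \eqref{sup} for large $A$. Finally $\|\vp(t)\|_{4,\theta}\le\|\vp^F(t)\|_{4,\theta}+\delta_0\lesssim M$, which is \eqref{L4}. \qed

\section{Decay Estimates in the Torus}

\subsection{The Linearized Equation}

The derivative of $Q$ at $E$ is $\mathcal L=-\nu_E+\mathcal K$, where
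\begin{align*}
\mathcal Kg={}&2G(E,g)+2T(E,g,E)+T(E,E,g)\\
&-E\big[\nu(g)+2\Lambda(E,g)+2\Lambda(g,E)-2G(E,g)\big].
\end{align*}
In the terms $T$ we bound the third argument by its supremum. Lemmas \ref{lem21} and \ref{lem22} then give
\begin{equation}\label{Kinf}
w^{1/2}|\mathcal Kg|\lesssim\vv^{1-\beta}|g|_{\infty,1/2}.
\end{equation}
If $g=E(1+E)\psi$, the same operator can be written as
\begin{equation}\label{Lsym}
\mathcal Lg=\int EE_*(1+E')(1+E_*')(\psi'+\psi_*'-\psi-\psi_*)\,d\sigma,
\end{equation}
and the term with $-\psi$ equals $-\nu_Eg$.

We recall two classical facts on the hard sphere kernel, with $\mu=e^{-|v|^2}$; see \cite[Chapter 3]{Gl}. First, the map $\psi\mapsto\int\mu_*(|\psi'|+|\psi_*'|+|\psi_*|)d\sigma$ is bounded on $L^2(\mu\,dv)$. Second,
\[
\iint\mu\mu_*|\psi'+\psi_*'-\psi-\psi_*|^2d\sigma dv\gtrsim\inf_{\chi\in{\rm span}\{1,v,|v|^2\}}\int|\psi-\chi|^2\mu\,dv .
\]
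Let $\mathfrak h$ be the complex space $L^2(\R^3;dv/(E(1+E)))$, and let $P$ be the orthogonal projection onto $E(1+E)\,{\rm span}\{1,v,|v|^2\}$. The weight in \eqref{Lsym} is invariant under the collision symmetries and is comparable to $\mu\mu_*$, and $E(1+E)\approx\mu$. Hence $\mathcal K$ is bounded and symmetric on $\mathfrak h$, $\mathcal LP=0$, and
\begin{equation}\label{gap}
-\langle\mathcal Lg,g\rangle_{\mathfrak h}\gtrsim|(I-P)g|_{\mathfrak h}^2\qquad\text{whenever }\vv g\in\mathfrak h .
\end{equation}
Let $\mathcal H=L^2(\T^3;\mathfrak h)$, $\Pi g=P\int g\,dx$, and $\mathcal B=-v\cdot\nabla_x+\mathcal L$.

\begin{lemma}\label{lem51}
The operator $\mathcal B$ generates a semigroup on $\mathcal H$ that commutes with $\Pi$. For some $\lambda_1>0$,
\[
\|e^{t\mathcal B}(I-\Pi)\|_{\mathcal H\to\mathcal H}\lesssim e^{-\lambda_1t}.
\]
\end{lemma}

\begin{proof}
The operator $\mathcal B$ is a bounded perturbation of the generator $-v\cdot\nabla_x-\nu_E$. If $u$ is in its domain, the Fourier coefficients $u_\xi$, $\xi\in2\pi\mathbb Z^3$, satisfy $\vv u_\xi\in\mathfrak h$. By \eqref{gap}, $\mathcal B$ is dissipative, so the semigroup is contractive. Also $\Pi\mathcal B=\mathcal B\Pi=0$.

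We use the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}: a strongly continuous semigroup on a Hilbert space decays exponentially if its resolvent exists and is uniformly bounded on ${\rm Re}\,\zeta>0$. So let ${\rm Re}\,\zeta>0$ and $(\zeta-\mathcal B)u=g$ with $\Pi u=\Pi g=0$. Then
\begin{equation}\label{mode}
(\zeta+i\xi\cdot v)u_\xi-\mathcal Lu_\xi=g_\xi .
\end{equation}
Write $p=Pu_\xi$ and $q=u_\xi-p$. Testing \eqref{mode} with $u_\xi$ gives $|q|_{\mathfrak h}^2\lesssim|g_\xi|_{\mathfrak h}|u_\xi|_{\mathfrak h}$.

If $\xi=0$, then $p=0$. If $\xi\ne0$, put $\Theta=|\zeta|+|\xi|\ge2\pi$ and $\chi=(\zeta+i\xi\cdot v)p$. The range of $P$ is finite dimensional, and $\zeta+i\xi\cdot v\neq0$ for a.e.\ $v$ whenever $(\zeta,\xi)\in\mathbb C\times\R^3$ is nonzero. By homogeneity and compactness,
\[
|\chi|_{\mathfrak h}\gtrsim\Theta|p|_{\mathfrak h},\qquad|\vv\chi|_{\mathfrak h}\lesssim\Theta|p|_{\mathfrak h}.
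\]
Testing \eqref{mode} with $\chi$, we find
\[
|\chi|_{\mathfrak h}^2=\langle g_\xi,\chi\rangle_{\mathfrak h}-\langle(\zeta+i\xi\cdot v)q,\chi\rangle_{\mathfrak h}+\langle q,\mathcal L\chi\rangle_{\mathfrak h}\lesssim\Theta^2\big(|g_\xi|_{\mathfrak h}+|q|_{\mathfrak h}\big)|p|_{\mathfrak h}.
\]
Thus $|p|_{\mathfrak h}\lesssim|g_\xi|_{\mathfrak h}+|q|_{\mathfrak h}$. In both cases $|u_\xi|_{\mathfrak h}\lesssim|g_\xi|_{\mathfrak h}$, uniformly in $\zeta$ and $\xi$. Summing over $\xi$ gives the resolvent bound on $\ker\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Our perturbations need not belong to $\mathcal H$. We deal with this by a splitting in the manner of \cite{Caf,GMM}.

\begin{lemma}\label{lem52}
There are $\eta,\lambda>0$ such that every global mild solution satisfying \eqref{match} and $\sup_{t\ge0}k(t)\le\eta$ obeys $k(t)\lesssim e^{-\lambda t}k(0)$.
\end{lemma}

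\begin{proof}
Let $\lambda=\min\{\lambda_0,\lambda_1/2\}$ and $\eta\le1$. For fixed $T$, put
\[
U=\sup_{t\le T}e^{\lambda t}k(t),\qquad U_1=k(0)+\eta U .
\]
The remainder $\mathcal N=Q(E+\vp)-\mathcal L\vp$ consists of quadratic and cubic terms in $\vp$. Lemmas \ref{lem21} and \ref{lem22} give
\[
\|\mathcal N(t)\|_{\infty,1/2}\lesssim k(t)^2\le\eta Ue^{-\lambda t}.
\]
By \eqref{Kinf} we can fix $\rho$ so that $\one_{|v|>\rho}\mathcal K$ has norm at most $\lambda_0$ with respect to $\|\cdot\|_{\infty,1/2}$. Let $\vp_1$ solve
\[
D\vp_1+\nu_E\vp_1=\one_{|v|>\rho}\mathcal K\vp_1+\mathcal N,\qquad\vp_1|_{t=0}=\vp_0 .
\]
Gr\"onwall's inequality gives $\|\vp_1(t)\|_{\infty,1/2}\lesssim e^{-\lambda t}U_1$.

The difference $\vp_2=\vp-\vp_1$ has zero initial value and solves
\[
D\vp_2+\nu_E\vp_2=\mathcal K\vp_2+F,\qquad F=\one_{|v|\le\rho}\mathcal K\vp_1,\qquad\|F(t)\|_{\mathcal H}\lesssim e^{-\lambda t}U_1 .
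\]
The operator $\mathcal K$ is bounded both for $\|\cdot\|_{\infty,1/2}$ and on $\mathcal H$. So the Picard series of this equation converges in both norms, and
\[
\vp_2(t)=\int_0^te^{(t-s)\mathcal B}F(s)\,ds\in\mathcal H .
\]
Lemma \ref{lem51} gives $\|(I-\Pi)\vp_2(t)\|_{\mathcal H}\lesssim e^{-\lambda t}U_1$. The part $\Pi\vp_2$ is determined by the moments $\iint(1,v,|v|^2)\vp_2$. By \eqref{cons} and \eqref{match} these are opposite to the moments of $\vp_1$. We conclude that
\[
\|\vp(t)\|_{L^1}\lesssim e^{-\lambda t}U_1 .
\]

Lemma \ref{lem42} now gives $\|h(t)\|_{1,0}\lesssim e^{-\lambda t}U^{1-\gamma}U_1^\gamma$, while $\|h(t)\|\lesssim e^{-\lambda t}U$. By \eqref{interp},
\[
Y(t)\lesssim e^{-\lambda t}\big(k(0)+U^{1-\gamma^2}U_1^{\gamma^2}\big).
\]
For small $\eta$ we have $Y\le1$ and $C_1Y^2\le\lambda_0$. Lemma \ref{lem41} and Young's inequality then yield
\[
U\le Ck(0)+CU^{1-\gamma^2}U_1^{\gamma^2}\le\tfrac12U+Ck(0)+C\eta U .
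\]
Thus $U\lesssim k(0)$ if $\eta$ is small, uniformly in $T$.
\end{proof}

We can now prove Theorem \ref{thm2}. By \eqref{step2}, we may enlarge $A$ so that $e^{C_3M^2}\delta\le\eta/2$. Then \eqref{step1} gives $k(t)\le\eta$ for all $t\ge T_0$, with some $T_0\lesssim M^2$. By \eqref{cons}, Lemma \ref{lem52} applies with initial time $T_0$, and $k(t)\lesssim e^{-\lambda(t-T_0)}$ for $t\ge T_0$. Together with $k\le K$ on $[0,T_0]$, this gives $k(t)\le e^{CM^2-\lambda t}$. A last enlargement of $A$ completes the proof. \qed

\section{Optimality of the Estimates}

\subsection{An Estimate without the $L^\infty$-Norm}

Lemma \ref{lem42} is of no use when the amplitude is much larger than a negative power of the entropy. For part (ii) we need a version that involves only the $L^\infty_xL^4_v$-norm of the solution.

\begin{lemma}\label{lem61}
Let $f$ be a mild solution on $[0,1]$ and let $Z\ge1$. Assume that $\|\vp_0\|\le Z$ and $\sup_{t\le1}\|\vp(t)\|_{4,\theta}\le Z$. Then
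\[
\sup_{t\le1}\|h(t)\|_{3,\theta_1}\lesssim Z^2H(f_0)^{\gamma^2/2}.
\]
\end{lemma}

\begin{proof}
Let $y(s,x)=|\vp(s,x,\cdot)|_{3,\theta_1}\lesssim Z$. By \eqref{Ndef} and \eqref{split},
\[
Dh+R(f)h=N(\vp)-(R(f)-\nu_E)\vp^F .
\]
By \eqref{Ra} the right-hand side is $O(Z^2y)$, and by \eqref{Rb} we have $-R(f)\le CZy$. Fix $(t,x)$, and put $I(v)=\int_0^ty(s,x-(t-s)v)\,ds$. Then $|h(t,x,v)|\le CZ^2Ie^{CZI}$. Distinguishing the cases $Z^2I\le1$ and $Z^2I>1$, we obtain
\[
u(v):=\min\{1,|h(t,x,v)|\}\lesssim Z^2I(v).
\]
By \eqref{interp}, $y\lesssim Z^{1-\gamma}|\vp|_{1,0}^\gamma$. Lemmas \ref{lemA3} and \ref{lem24}, with \eqref{Hth}, therefore give
\[
J:=\int w^{-1/4}u\,dv\lesssim Z^{3-\gamma}\sup_{s\le1}\|\vp(s)\|_{L^1}^\gamma\lesssim Z^3H(f_0)^{\gamma/2}.
\]
Pointwise we have
\[
w^{\theta_1}|h|\le(w^{-1/4}u)^\gamma\cdot w^{\theta_1+\gamma/4}\big(|h|^{1-\gamma}+|h|\big).
\]
Define $p$ by $\frac1p=\frac13-\gamma$, so that $p<4$. Since $|h(t,x,\cdot)|_{4,\theta}\lesssim Z$ and $\theta_1+\gamma/4<(1-\gamma)\theta$, the second factor has $L^p$-norm at most $CZ$. H\"older's inequality gives $|h(t,x,\cdot)|_{3,\theta_1}\lesssim J^\gamma Z$, and the lemma follows.
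\end{proof}

\subsection{Two Amplifying Beams}

For $0<d\le\frac1{20}$, let $V=V_1\cup V_2\subset\{|v|\le3\}$, where
\[
V_1=[1,2]\times[-d,d]\times[-d,d],\qquad V_2=[-d,d]\times[1,2]\times[-d,d].
\]

\begin{lemma}\label{lem62}
For $|v|\le d/100$ it holds, with absolute constants, that
\[
G(\one_V,\one_V)(v)\gtrsim d^3,\qquad\Lambda(\one_V,\one_V)(v)\lesssim d^4 .
\]
\end{lemma}

\begin{proof}
Let $v'\in V_1$. Then $a=v'-v$ satisfies $0.9\le a_1\le3$. We parametrize each plane orthogonal to $a$ by the last two coordinates of its point $\zeta$, so that \eqref{carl} becomes $d\sigma=2a_1^{-1}d\zeta_2d\zeta_3dv'$.

For $G$, restrict $v'$ to $[1,2]\times[-\frac d{100},\frac d{100}]^2$, so that $|a_2|,|a_3|\le d/50$. The point $\zeta=v_*'$ lies on the plane $a\cdot(\zeta-v)=0$. If $(\zeta_2,\zeta_3)\in[1,2]\times[-d,d]$, then
\[
|\zeta_1|\le\frac d{100}+\frac d{50}\cdot\frac{2.1}{0.9}<d,
\]
and thus $\zeta\in V_2$. Hence $G(\one_V,\one_V)(v)\gtrsim d^2\cdot d$.

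For $\Lambda$, it suffices by symmetry to consider $v'\in V_1$. Now $\zeta=v_*$ lies on the plane $a\cdot(\zeta-v')=0$. This plane misses $V_2$, because for $\zeta\in V_2$
\[
a\cdot(\zeta-v')\le-0.9(1-d)+2d(2+d)+4d^2<0 .
\]
So $\zeta\in V_1$, which forces $(\zeta_2,\zeta_3)\in[-d,d]^2$. Hence $\Lambda(\one_V,\one_V)(v)\lesssim|V_1|d^2\lesssim d^4$.
\end{proof}

Let $\nu_*=\sup_{|v|\le3}\nu_E(v)$ and $w_*=e^{3^\beta}$. By Lemma \ref{lem62} we can fix $d$, and then $c_0>0$, such that
\begin{equation}\label{gain}
e^{-2\nu_*}G(\one_V,\one_V)(v)-2\Lambda(\one_V,\one_V)(v)\ge c_0\qquad\text{for }|v|\le d/100 .
\end{equation}
For $0<r\le d/100$, we take $f_0=E+\vp_0$ with
\begin{equation}\label{data}
\vp_0(x,v)=\frac M{w_*}\,\one_V(v)\,\one\Big\{\min_{0\le t\le1}{\rm dist}_{\T^3}(x,-tv)\le2r\Big\}.
\end{equation}
Then $f_0\ge E$ and $\|\vp_0\|\le M$. For each $v\in V$, the support of $\vp_0$ in $x$ has measure $O(r^2)$. Therefore
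\begin{equation}\label{Hdata}
H(f_0)\le\iint\frac{\vp_0^2}{2E(1+E)}\,dvdx\lesssim M^2r^2 .
\end{equation}

\begin{lemma}\label{lem63}
There are $c_1>0$ and $M_1\ge1$, independent of $r$, with the following property. If $M\ge M_1$, the solution with data \eqref{data} exists on $[0,1]$, and $\sup_{t\le1}\|h(t)\|_{3,\theta_1}\le1$, then
\[
f(1,x,v)\ge E(v)e^{c_1M^2}\qquad\text{for }|x|\le r,\ |v|\le r .
\]
\end{lemma}

\begin{proof}
For $|x|\le2r$ and $0\le t\le1$, the definition \eqref{data} gives
\[
\vp^F(t,x,\cdot)=\frac M{w_*}e^{-\nu_Et}\one_V .
\]
Write $f=\vp^F+(E+h)$, where $\|\vp^F\|_{3,\theta_1}\lesssim M$ and $\|E+h\|_{3,\theta_1}\lesssim1$. Let $|x|\le2r$, $|v|\le r$ and $0\le t\le1$. By \eqref{SR}, Lemma \ref{lem21} and \eqref{gain},
\[
R(f)\le2\Lambda(\vp^F,\vp^F)-G(\vp^F,\vp^F)+CM\le-\frac{c_0}{w_*^2}M^2+CM\le-c_1M^2,
\]
with $c_1=c_0/(2w_*^2)$, provided that $M$ is large.

If $|x|,|v|\le r$, the characteristic $x-(1-t)v$ stays in the ball of radius $2r$ for $0\le t\le1$. Along it, $Df=S(f)-R(f)f\ge c_1M^2f$. Since $f_0\ge E$, the claim follows.
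\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Fix $c>0$ with $c<c_1\min\{\frac14,\frac{\gamma^2}4\}$. We take $M_0\ge M_1$ large enough for the inequalities below.

(i) Let $M\ge M_0$ be fixed, and let $r$ be small. By \eqref{Hdata}, we have $H(f_0)\le\epsilon$ and \eqref{hyp} holds, so the solution is global. By \eqref{step2}, $\sup_t\|h(t)\|_{3,\theta_1}\to0$ as $r\to0$. Lemma \ref{lem63} then gives
\[
f(1,x,v)\ge E(v)e^{c_1M^2}\ge e^{cM^2}\qquad\text{for }|x|,|v|\le r .
\]

(ii) Take $r=e^{-c_1M^2}$. By \eqref{Hdata}, $H(f_0)\le e^{-c_1M^2}\le e^{-cM^2}$. Put $Z=e^{cM^2}\ge M$, and suppose that the supremum in (ii) is less than $Z$. Lemma \ref{lem41} then shows that $T_{\max}>1$. Lemma \ref{lem61} gives
\[
\sup_{t\le1}\|h(t)\|_{3,\theta_1}\le C\exp\Big\{\Big(2c-\frac{\gamma^2c_1}2\Big)M^2\Big\}\le1 .
\]
So Lemma \ref{lem63} applies. Integrating over $|v|\le r$, we get
\[
\|f(1)-E\|_{4,\theta}\gtrsim r^{3/4}\big(e^{c_1M^2}-1\big)\gtrsim e^{c_1M^2/4}.
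\]
Since $c<c_1/4$, this exceeds $Z$ for large $M$, which is a contradiction. \qed

\section{Appendix}

\begin{lemma}\label{lemA1}
If $0\le r_1\le r_2$, then $(r_1^2+r_2^2)^{\beta/2}\le r_2^\beta+\theta_0r_1^\beta$.
\end{lemma}

\begin{proof}
Let $n=\beta/2<1$. The derivative of $t\mapsto((1+t)^n-1)t^{-n}$ equals $nt^{-n-1}(1-(1+t)^{n-1})>0$. On $(0,1]$ this function is therefore at most its value $\theta_0$ at $t=1$. Take $t=r_1^2/r_2^2$.
\end{proof}

\begin{lemma}\label{lemA2}
Let $1\le p<q\le\infty$ and $0\le\kappa<\kappa'$. Then $|g|_{p,\kappa}\lesssim|g|_{q,\kappa'}$, and for every sufficiently small $\gamma'>0$,
\[
|g|_{p,\kappa}\lesssim|g|_{1,0}^{\gamma'}|g|_{q,\kappa'}^{1-\gamma'}.
\]
\end{lemma}

\begin{proof}
For $\gamma'\ge0$ write
\[
w^\kappa|g|=|g|^{\gamma'}\,(w^{\kappa'}|g|)^{1-\gamma'}\,w^{\kappa-(1-\gamma')\kappa'}.
\]
If $\gamma'$ is small, then $\gamma'+(1-\gamma')/q<1/p$, and the last factor belongs to every Lebesgue space. Apply H\"older's inequality.
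\end{proof}

\begin{lemma}\label{lemA3}
Let $m\ge0$ be integrable on $\T^3$. For all $x\in\T^3$ and $\tau>0$,
\[
\int_{\R^3}w(v)^{-1/4}m(x-\tau v)^\gamma\,dv\lesssim(1+\tau^{-1/2})\|m\|_{L^1(\T^3)}^\gamma .
\]
\end{lemma}

\begin{proof}
By periodicity,
\[
\int_{\R^3}w(v)^{-1/4}m(x-\tau v)\,dv=\tau^{-3}\int_{[0,1)^3}m(x-z)\sum_{n\in\mathbb Z^3}w\Big(\frac{z+n}\tau\Big)^{-1/4}dz .
\]
The sum is $O(1+\tau^3)$, so the integral is at most $C(1+\tau^{-3})\|m\|_{L^1(\T^3)}$. Jensen's inequality for the finite measure $w^{-1/4}dv$ and the bound $3\gamma\le\frac12$ give the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} L. Arkeryd and A. Nouri, On the Cauchy problem with large data for a space-dependent Boltzmann--Nordheim boson equation, I, II, III, arXiv:1601.06927, arXiv:1611.07473, arXiv:1801.02494.

\bibitem{BJY} G.-C. Bae, J. W. Jang and S.-B. Yun, The relativistic quantum Boltzmann equation near equilibrium, Arch. Ration. Mech. Anal. 240 (2021).

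\bibitem{BE} M. Briant and A. Einav, On the Cauchy problem for the homogeneous Boltzmann--Nordheim equation for bosons: local existence, uniqueness and creation of moments, J. Stat. Phys. 163 (2016).

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).

\bibitem{CL} S. Cai and X. Lu, The spatially homogeneous Boltzmann equation for Bose--Einstein particles: rate of strong convergence to equilibrium, arXiv:1808.04038.

\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian, arXiv:2207.10272.

\bibitem{CGSZ} X. Chen, Y. Guo, S. Shen and Z. Zhang, Sharp $H^s_x$ ill-posedness of the hard-sphere Boltzmann equation, arXiv:2606.01331.

\bibitem{CH} X. Chen and J. Holmer, Well/ill-posedness bifurcation for the Boltzmann equation with constant collision kernel, Ann. PDE 10 (2024).

\bibitem{DHWY} R. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, Arch. Ration. Mech. Anal. 225 (2017).

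\bibitem{DKL} R. Duan, G. Ko and D. Lee, The Boltzmann equation with large-amplitude initial data and specular reflection boundary condition, arXiv:2011.01503.

\bibitem{DW} R. Duan and Y. Wang, The Boltzmann equation with large-amplitude initial data in bounded domains, Adv. Math. 343 (2019).

\bibitem{EN} K.-J. Engel and R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Springer, 2000.

\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, Finite time blow-up and condensation for the bosonic Nordheim equation, Invent. Math. 200 (2015).

\bibitem{Gl} R. T. Glassey, The Cauchy Problem in Kinetic Theory, SIAM, 1996.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, M\'em. Soc. Math. Fr. 153 (2017).

\bibitem{Guo1} Y. Guo, Bounded solutions for the Boltzmann equation, Quart. Appl. Math. 68 (2010).

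\bibitem{Guo2} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. 197 (2010).

\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee and S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.

\bibitem{KLP} G. Ko, D. Lee and K. Park, The large amplitude solution of the Boltzmann equation with soft potential, arXiv:2104.10053.

\bibitem{KLS} G. Ko, M.-S. Lee and S.-J. Son, Global well-posedness for the multi-species Boltzmann equation with large amplitude initial data, arXiv:2605.10138.

\bibitem{LL} W. Li and X. Lu, Global existence of solutions of the Boltzmann equation for Bose--Einstein particles with anisotropic initial data, arXiv:1706.06235.

\bibitem{Li} Z. Li, Existence and uniqueness of solutions to the Fermi--Dirac Boltzmann equation for soft potentials, Quart. Appl. Math. (2024).

\bibitem{Lu} X. Lu, On isotropic distributional solutions to the Boltzmann equation for Bose--Einstein particles, J. Stat. Phys. 116 (2004).

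\bibitem{No} L. W. Nordheim, On the kinetic method in the new statistics and its application in the electron theory of conductivity, Proc. Roy. Soc. London A 119 (1928).

\bibitem{OW} Z. Ouyang and L. Wu, On the quantum Boltzmann equation near Maxwellian and vacuum, J. Differential Equations 316 (2022); arXiv:2102.00657.

\bibitem{UU} E. A. Uehling and G. E. Uhlenbeck, Transport phenomena in Einstein--Bose and Fermi--Dirac gases. I, Phys. Rev. 43 (1933).

\bibitem{Vi} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, J. Math. Anal. Appl. 30 (1970).

\bibitem{W} Y. Wang, Global well-posedness of the relativistic Boltzmann equation, SIAM J. Math. Anal. 50 (2018); arXiv:1604.02516.

\end{thebibliography}

\end{document}
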